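\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\vol}{vol}

\title{Real Quadratic Function Fields with Prescribed Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorems on the divisibility or indivisibility of class numbers usually treat one prime at a time. To prescribe a whole class group, one has to treat all primes at once. We prove that every finite abelian group of odd order is the full ideal class group of infinitely many real quadratic function fields. Each such group occurs over every sufficiently large finite field of characteristic $2$, for a field with a single ramified prime. It follows that the class groups of real quadratic function fields with one ramified prime are exactly the finite abelian groups of odd order.
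\end{abstract}

\section{Introduction}

Even for a single prime $\ell$, it takes work to produce many fields with class number indivisible by $\ell$. Hartung \cite{Ha} did this for imaginary quadratic number fields. Over $\F_q(T)$, Ichimura \cite{Ich} treated quadratic extensions and $\ell=3$, and Pacelli and Rosen \cite{PR} treated higher degrees. Daub, Lang, Merling, Pacelli, Pitiwan and Rosen \cite{D} then handled every degree and every odd $\ell$, under congruence and size conditions on $q$.

Behind these results lie questions about the whole class group. Gauss expected infinitely many real quadratic fields to have class number one. The heuristics of Cohen and Lenstra \cite{CL} suggest that every finite abelian group of odd order is the class group of infinitely many real quadratic fields of prime discriminant. Over $\Q$ this is not known for any group.

For large $q$, much is known about the $\ell$-parts of class groups of quadratic function fields, through work of Achter \cite{Ac}, Ellenberg, Venkatesh and Westerland \cite{EVW}, and Landesman and Levy \cite{LL}. These methods need $\ell$ to be small compared with $q$, whereas a class number in genus $g$ may have prime factors of size $q^g$. Results on all primes at once are scarce. Schmidt \cite{Sch} let the constant field vary and found infinitely many real quadratic function fields of genus one and class number one. Lachaud and Vl\u{a}du\c{t} \cite{LV} obtained class number one in Galois extensions of growing degree. Perret \cite{Pe} realized every finite abelian group as the class group of a ring of $S$-integers of a global field. There the unwanted classes are removed by enlarging $S$, which is not possible in a quadratic extension.

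We call $K/\F_q(T)$ \emph{real quadratic} if it is separable of degree $2$ and the infinite prime splits. Write $\OK_K$ for the integral closure of $\F_q[T]$ in $K$. We prove the following.

\begin{thm}\label{t:main}
Let $A$ be a finite abelian group of odd order, and let $k\ge0$ be such that $A$ can be generated by $2^k$ elements. For every sufficiently large power $q$ of $2$ there is a real quadratic extension $K/\F_q(T)$ of genus $3\cdot2^k$, ramified only at the prime $T$, such that $\Cl(\OK_K)\cong A$.
\end{thm}

\begin{cor}\label{c:one}
A finite abelian group is the class group of a real quadratic function field with exactly one ramified prime if and only if it has odd order. In that case it occurs for infinitely many such fields, of unbounded genus.
\end{cor}

\begin{cor}\label{c:degree}
Let $A$ be an abelian group of odd order generated by $r\ge1$ elements. Let $m\geq2$ be even, or let $m>12r$. For every sufficiently large power $q$ of $2$ there is a separable geometric extension $K/\F_q(T)$ of degree $m$, with exactly two infinite primes, such that $\Cl(\OK_K)\cong A$.
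\end{cor}

As in Schmidt's theorem, the constant field varies. We do not settle Gauss's problem for a fixed $q$, and we do not treat groups of even order.

Here is the idea of the proof. We build $K$ so that its divisor class group is the product of the groups of points of $2^k$ Jacobians of dimension three, all of odd order. The Chebotarev theorem lets us place one cyclic factor of $A$ in each. We must then show that the rest of the product can be made cyclic, since the two infinite primes can remove only a cyclic subgroup. The difficulty is to prevent a prime beyond the range of the Chebotarev theorem from dividing two of the $2^k$ orders. This is done by moving the Jacobians with isogenies of small degree. Such isogenies preserve the number of points, and they also preserve the particular family that we use.

Section 2 describes this family, and Section 3 deals with the large primes. The theorem is proved in Section 4 and the corollaries in Section 5. The Appendix returns to a fixed constant field. It shows that the main theorem of \cite{D} holds for every $q$, and for any finite set of odd primes simultaneously.

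Except in the proof of Corollary \ref{c:one} and in the Appendix, $q=2^f$, and $o(\cdot)$ refers to $q\to\infty$. Let $\F$ be an algebraic closure of $\F_2$. Our building blocks are the smooth projective curves of genus three
\[
C_{c,a}:\quad z^2+z=t^7+ct^3+at .
\]
Their Jacobians $J_{c,a}$ form a principally polarized abelian scheme over the $(c,a)$-plane. For $c,a\in\F_q$, let $P_{c,a}$ be the characteristic polynomial of Frobenius, and put $h_{c,a}=P_{c,a}(1)=\#J_{c,a}(\F_q)$. The map $t$ has only one branch point, so $J_{c,a}$ has $2$-rank zero by the Deuring--Shafarevich formula. In particular $h_{c,a}$ is odd.

Besides standard facts, we use the following three results.

\begin{thm}\label{t:cited}
\begin{enumerate}
\item[(a)] {\rm(Scholten--Zhu \cite{SZ})} No hyperelliptic curve of genus $3$ over $\F$ is supersingular.
\item[(b)] {\rm(Oort \cite{Oo}, Chai--Oort \cite{CO})} Let $N\ge3$ be prime to $p$. In the moduli space over $\overline{\F}_p$ of principally polarized abelian varieties with symplectic level $N$ structure, consider the locus with a given polarized $p$-divisible group (a \emph{central leaf}). It is smooth, and it is irreducible if the group is not supersingular.
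\item[(c)] {\rm(Cluckers--Glazer--Hendel \cite[Theorem A]{CGH})} Let $\varphi:X\to Y$ be a dominant morphism of smooth $\Z$-schemes of finite type, with $X_\Q$ and $Y_\Q$ geometrically irreducible. Suppose that $\varphi_\Q$ is flat and that its fibers have rational singularities. Then the pushforward of the canonical measure on $X(\Z_\ell)$ has a continuous density on $Y(\Z_\ell)$, bounded by a constant independent of the prime $\ell$.
\end{enumerate}
\end{thm}

\section{Preliminaries}

Let $X_1$ be the formal $2$-divisible group of dimension $1$ and height $3$ over $\F$, and let $X_2$ be its dual. Their slopes are $1/3$ and $2/3$. The group $\Gamma=\mu_7\times\Z/2\Z$ acts on our family of curves by $(t,z)\mapsto(\zeta^{-1}t,z+\epsilon)$, taking $C_{c,a}$ to $C_{\zeta^3c,\zeta a}$. The ingredients of the first lemma are known; see \cite{SV,EP}.

\begin{lemma}\label{l:leaf}
A principally polarized abelian threefold over $\F$ is isomorphic to some $J_{c,a}$ if and only if its $2$-divisible group is $X_1\times X_2$. All these threefolds are simple, and all polarized isomorphisms between the $J_{c,a}$ come from $\Gamma$.
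\end{lemma}

\begin{proof}
Let $t$ be a separating function on a curve of genus three. The divisor of $dt$ is $2\Theta$ with $\deg\Theta=2$, and the exact differentials are those of the form $w^2dt$. The $a$-number of the Jacobian is the dimension of the space of regular exact differentials, so it equals $\dim L(\Theta)$. For $C_{c,a}$ we have $\Theta=2\infty$, and the $a$-number is $2$. Conversely, if the $a$-number is $2$, then the curve is hyperelliptic.

By Theorem \ref{t:cited}(a), $J_{c,a}$ has slopes $1/3$ and $2/3$. Let $M_1,M_2$ be the projections of its Dieudonn\'e module $M$ to the two slope components. Then $M$ is the fiber product of $M_1$ and $M_2$ over a common quotient $D$ of finite length. The nonzero submodules of $M_1$ are the $F^jM_1$, and $VM_1=F^2M_1$. The same holds for $M_2$ with $F$ and $V$ exchanged. Hence $FD=V^2D=F^4D$. So $FD=0$, and $D$ has length at most one.

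Suppose that $D$ has length one. Then $M'=FM_1\oplus VM_2$ has colength one in $M$, and $FM'+VM'=F^2M_1\oplus V^2M_2$. For $x\in M\setminus M'$, the elements $Fx$ and $Vx$ span $M'/(FM'+VM')$. Thus $FM+VM=M'$ and the $a$-number is $1$, a contradiction. So $D=0$ and $J_{c,a}[2^\infty]\cong X_1\times X_2$.

Conversely, a threefold with this $2$-divisible group is simple, since no abelian variety of smaller dimension has these slopes. It is therefore the Jacobian of a smooth curve \cite{OU}. This curve is hyperelliptic of $2$-rank zero, so it has an equation $z^2+z=g(t)$ with $g$ a polynomial of degree $7$. Scale $t$ to make $g$ monic, and change $z$ to remove the terms of even degree. The substitution $t\mapsto t+s$ then adds $s^2$ to the coefficient of $t^5$, so exactly one translation removes that term. Removing the even terms again gives a curve $C_{c,a}$, and the only remaining freedom is $\Gamma$. Torelli's theorem completes the proof.
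\end{proof}

A principal polarization of $X_1\times X_2$ amounts to an isomorphism of $X_2$ with the dual of $X_1$, so it is unique up to isomorphism. Thus, for odd $N\ge3$, the $J_{c,a}$ with their symplectic level $N$ structures form one central leaf $\LL_N$. Let $Y_N\to\A^2_{\F}$ be the $\Sp_6(\Z/N\Z)$-cover of the $(c,a)$-plane that parametrizes these level structures. The map $Y_N\to\LL_N$ is onto, and its fibers are the $\Gamma$-orbits.

\begin{lemma}\label{l:monodromy}
The surface $Y_N$ is connected, and so is the geometric generic fiber of $c:Y_N\to\A^1$. Moreover, there is a finite set $\Sigma\subset\F$ such that, for all $c\notin\Sigma$ and all primes $\ell\ge5$, the fiber of $Y_{3\ell}$ over $c$ is a connected curve of genus $O(\ell^{21})$.
\end{lemma}

\begin{proof}
Put $G=\Sp_6(\Z/N\Z)$. By Theorem \ref{t:cited}(b), the abelian group $\Gamma$ permutes the components of $Y_N$ transitively. So does $G$, and the two actions commute. Hence $G$ acts on the set of components through an abelian quotient. Since $G$ is perfect, $Y_N$ is connected.

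The monodromy group over the geometric generic line $c=\text{constant}$ is normal in $G$. If it is a proper subgroup, it has trivial image in a simple quotient $\mathrm{PSp}_6(\F_\ell)$ of $G$. After a twist by a character of order at most $2$, the $\ell$-adic monodromy group on this line is then a pro-$\ell$ group. The affine line has no nontrivial connected \'etale Galois covers of odd degree, so the $\ell$-adic monodromy is scalar. But the local system $a\mapsto H^1(C_{c,a},\overline{\Q}_\ell)$ is the Fourier transform of the rank one Artin--Schreier sheaf attached to $t^7+ct^3$. It is therefore irreducible of rank six \cite[\S7.3]{Ka}, a contradiction.

Now spread out a smooth compactification of the geometric generic fiber of $Y_3$. We obtain a smooth connected curve $U$ dominating the $c$-line, over which $Y_3$ becomes the complement of a finite \'etale divisor in a smooth proper family of curves. Let $\Sigma$ be the complement of the image of $U$.

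On every fiber over $U$ the $3$-torsion of our abelian scheme is rational. By Raynaud's criterion \cite[IX, 4.7]{SGA}, it has semistable reduction at the boundary points. So $Y_{3\ell}\to Y_3$ is tamely ramified on every fiber. By Deligne's theorem on families with constant Swan conductor \cite[\S2.1]{La}, the groups $H^2_c(\,\cdot\,,\F_3)$ of the fibers of $Y_{3\ell}$ form a local system on $U$. Thus all these fibers are connected. The genus bound follows from the Riemann--Hurwitz formula, since $\#\Sp_6(\F_\ell)<\ell^{21}$.
\end{proof}

For $(a_0,\dots,a_k)\in\F^{k+1}$ and $v\in\F_2^k$, put $a(v)=a_0+v_1a_1+\dots+v_ka_k$.

\begin{lemma}\label{l:small}
Fix $k\geq0$ and an odd $N$, and let $(c,a_0,\dots,a_k)$ run over $\F_q^{k+2}$. As $q\to\infty$, the tuples $(\gamma_v)_v$ of Frobenius classes on the groups $J_{c,a(v)}[N]$ become equidistributed among the tuples of elements of $\GSp_6(\Z/N\Z)$ with multiplier $q$.
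\end{lemma}

\begin{proof}
For $v\ne w$ the linear forms $c,a(v),a(w)$ are independent, and $Y_N\times_{\A^1}Y_N$ is connected by Lemma \ref{l:monodromy}. So the geometric monodromy group in $\prod_v\Sp_6(\Z/N\Z)$ maps onto every pair of factors. The factors are perfect, so it is the whole product \cite[Lemma 5.2.2]{Ri}. Now apply the Chebotarev theorem \cite[\S9.7]{KS}.
\end{proof}

Put $\eta=1/42$, and call a prime \emph{large} if it exceeds $q^\eta$. For $c\in\F_q$ let
\[
\alpha_\ell(c)=q^{-1}\,\#\{a\in\F_q:\ \ell\mid h_{c,a}\}.
\]

\begin{lemma}\label{l:medium}
Let $c\in\F_q\setminus\Sigma$ and let $5\le\ell\le q^\eta$ be prime. Then $\alpha_\ell(c)=O(1/\ell)$, and $J_{c,a}(\F_q)$ has $\ell$-rank at least two for $O(q/\ell^3)$ values of $a$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Consider two \'etale covers of the $a$-line: that of nonzero $\ell$-torsion points, and that of ordered pairs of independent $\ell$-torsion points. By Lemma \ref{l:monodromy} they have $1$ and $\ell$ geometric components respectively, each of genus $O(\ell^{21})$. By Weil's bound they have $O(q)$ and $O(\ell q)$ rational points. Each $a$ that we are counting contributes at least $\ell-1$ points in the first case, and at least $(\ell^2-1)(\ell^2-\ell)$ in the second.
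\end{proof}

Let $J$ be principally polarized, and let $s$ be odd and squarefree. An \emph{$s$-neighbor} of $J$ is a quotient $J/H$, with $H\subset J[s]$ maximal isotropic, carrying its induced principal polarization. This relation is symmetric. By Lemma \ref{l:leaf}, every neighbor of $J_{c,a}$ is isomorphic over $\F$ to some $J_{c',a'}$. The last lemma of this section says that neighbors cut across the lines $c=\text{constant}$. It is in the spirit of Chai's work on Hecke orbits \cite{Ch}.

\begin{lemma}\label{l:transverse}
There is an infinite set $\R$ of primes with the following property. For distinct $r,r'\in\R$ there are a constant $\kappa$ and a proper closed subset $Z\subset\A^2_\F$ such that, for all $c,c'\in\F$, at most $\kappa$ of the $J_{c,a}$ with $(c,a)\notin Z$ have an $rr'$-neighbor of the form $J_{c',a'}$.
\end{lemma}

\begin{proof}
The morphism $Y_3/\Gamma\to\LL_3$ is bijective and $\LL_3$ is smooth. By Zariski's main theorem it is finite and purely inseparable. So for some $e$ the isomorphism invariant
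\[
u(J_{c,a})=c^{7\cdot2^e}
\]
is a regular function on $\LL_3$. Call a prime $r\ge5$ \emph{neutral} if, for every $J$ in the family over $\F$, all $r$-neighbors of $J$ have the same value of $u$. Let $\R$ consist of the primes $r\geq5$ that are not neutral.

Let $r,r'\in\R$ be distinct. On $Y=Y_{3rr'}$ the level structure singles out a maximal isotropic subgroup $H\subset J[rr']$, and $u'=u(J/H)$ is a regular function. We claim that $(c,u'):Y\to\A^2$ is dominant. If not, then $u'$ is algebraic over $\F(c)$. The geometric generic fiber of $c$ is connected, so some $(u')^{2^j}$ lies in $\F(c)$. Being regular on $Y$, it is a polynomial in $c$. Hence all $rr'$-neighbors of any one member of the family have the same value of $u$. Any two $r$-neighbors of $J$ are $rr'$-neighbors of an $r'$-neighbor of $J$. So $r$ is neutral, a contradiction.

A dominant map of irreducible surfaces has finite fibers of bounded size away from a proper closed subset of the source. Take for $Z$ the image of this subset in the $(c,a)$-plane. Since $c'$ determines $u'$, this proves the stated property.

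It remains to show that $\R$ is infinite. Suppose that every prime not dividing some even integer $M$ is neutral. We first show that $u(J)=u(J')$ whenever there is a quasi-isogeny $\rho:J\to J'$ that preserves the polarizations and is an isomorphism on $\ell$-divisible groups for all $\ell\mid M$.

At each of the finitely many other primes $r$ where $\rho$ is not an isomorphism, the Cartan decomposition gives a symplectic basis $e_i,f_i$ of $T_rJ$ such that $\rho^{-1}T_rJ'$ has basis $r^{n_i}e_i,\,r^{-n_i}f_i$. So we can pass from $J$ to $J'$ by steps that replace one pair $e_1,f_1$ of a symplectic basis by $re_1,r^{-1}f_1$. The two lattices in such a step are both $r$-neighbors of $\langle re_1,f_1,re_2,f_2,re_3,f_3\rangle$. Since $r$ is neutral, no step changes $u$.

Now take any $J$ in the family. Let $\pi$ be its Frobenius over a finite field of definition, and let $L=\Q(\pi)$. Then $L\otimes\Q_2=L_1\times L_2$, where $L_i$ acts on $X_i$ up to isogeny. The Rosati involution $\beta\mapsto\bar\beta$ exchanges the two factors. The relative Frobenius $F^6:J\to J^{(64)}$ multiplies the polarization by $64$, and its kernel is $X_1[4]\times X_2[16]$. By weak approximation, choose $\beta\in L$ close to $(2,1)$ in $L_1\times L_2$, and close to $1$ at the odd primes dividing $M$. Then
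\[
\rho=\tfrac18\,F^6\circ(\beta/\bar\beta)
\]
is a quasi-isogeny of the kind just considered. Hence $u(J)=u(J^{(64)})=u(J)^{64}$ for every $J$. This is false, since $u$ takes every value in $\F$.
\end{proof}

\section{Isogeny Classes and Indivisibility by Large Primes}

Let $\X$ be the set of $\F_q$-isomorphism classes of principally polarized abelian threefolds over $\F_q$ that become isomorphic to some $J_{c,a}$ over $\F$. For such a threefold $c^7$ and $a^7$ lie in $\F_q$, and each geometric class has at most $14$ twists. Therefore
\begin{equation}\label{e:X}
\#\X=O(q^2).
\end{equation}
The map $\F_q^2\to\X$ given by $(c,a)\mapsto J_{c,a}$ is at most $7$ to $1$. Let $\X_P\subset\X$ consist of the threefolds with characteristic polynomial $P$.

Counting an isogeny class by local densities goes back to Langlands, Kottwitz and Gekeler; see \cite{AAGG}, which treats ordinary varieties and prime fields. We need an upper bound on our leaf.

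\begin{prop}\label{p:isogeny}
For every $\varepsilon>0$ and every squarefree $P$, we have $\#\X_P\ll_\varepsilon q^{1+\varepsilon}$.
\end{prop}

\begin{proof}
We may assume that $\X_P$ is not empty. Its members are simple, so $P$ is irreducible, and $L=\Q[X]/(P)$ is a sextic CM field. Let $L^+$ be its real subfield, and let $d=|d_L/d_{L^+}|$ be the ratio of the discriminants. Let $S$ be the torus over $\Q$ of elements $x$ of $L$ with $x\bar x=1$, and let $S^0_\ell$ be the maximal compact subgroup of $S(\Q_\ell)$.

Write the roots of $P$ as $\pi_i,\bar\pi_i$ for $1\le i\le3$, and put
\[
\beta_i=\pi_i+\bar\pi_i,\qquad
\Delta=\prod_{i<j}(\beta_i-\beta_j)^2\prod_i(\pi_i-\bar\pi_i)^2 .
\]
Then $\Delta$ is a nonzero integer and $\Delta\ll q^6$. Every root of $P$ has $2$-adic valuation at least $f/3$, so $q^4\mid\Delta$. Hence
\begin{equation}\label{e:odd}
\text{the odd part of $\Delta$ is $O(q^2)$.}
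\end{equation}

The \emph{type at $\ell$} of a member of $\X_P$ is the isomorphism class of its polarized $\ell$-divisible group over $\F_q$. By Tate's theorems, the automorphism group of a type is an open subgroup $U\subset S^0_\ell$. Let $m_\ell=\sum[S_\ell^0:U]$, the sum being over the types at $\ell$ that occur.

\emph{The global count.} Suppose that $(J,\lambda)$ and $(J',\lambda')$ have the same type at every $\ell$, and choose isomorphisms $\psi_\ell$ between their polarized $\ell$-divisible groups. Let $\phi:J\to J'$ be an isogeny. Then $\phi^*\lambda'=\lambda\xi$ with $\xi\in L^+$ totally positive, and $\xi$ is the norm of $\psi_\ell^{-1}\phi$ for each $\ell$. By Hasse's norm theorem, $\xi$ is a norm from $L$. We may therefore replace $\phi$ by a quasi-isogeny with $\xi=1$. For fixed $(J,\lambda)$, the class of $(\psi_\ell^{-1}\phi)_\ell$ in $S(\Q)\backslash S(\A_{\rm fin})/\prod U_\ell$ then determines $(J',\lambda')$. Summing over types gives
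\begin{equation}\label{e:mass}
\#\X_P\le h_S\prod_\ell m_\ell,\qquad
h_S=\#\Big(S(\Q)\backslash S(\A_{\rm fin})/\prod_\ell S^0_\ell\Big).
\end{equation}

The last group maps to the kernel of the norm $\Cl(L)\to\Cl(L^+)$, which has order $h_L/h_{L^+}$. An element with trivial image is represented by a principal ideal $(x)$ with $x\bar x$ a unit, and it is trivial if this unit is a square in $L^+$. So $h_S\le8h_L/h_{L^+}$. Let $\chi$ be the quadratic character of $L/L^+$. The class number formula and the standard upper bound for $L(1,\chi)$ give
\[
h_S\ll\sqrt d\,L(1,\chi)\ll_\varepsilon q^\varepsilon\sqrt d .
\]

\emph{The prime $2$.} The splitting by slopes is canonical, so it is defined over $\F_q$. A type at $2$ is determined by its part $X'$ of slope $1/3$, and it has the same automorphisms as $X'$. The finite subgroups of $X'$ are the kernels of the powers of $F$, and $\ker F^3=X'[2]$. So the $\F_q$-isogeny class of $X'$ has at most three members. Also, every self-quasi-isogeny of $X'$ of height zero is an automorphism, so $U=S_2^0$. Thus $m_2\le3$.

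\emph{Odd primes.} A type at an odd prime $\ell$ is an $\Sp_6(\Z_\ell)$-conjugacy class of elements $\gamma\in\GSp_6(\Z_\ell)$ with multiplier $q$ and characteristic polynomial $P$. If $\ell\nmid\Delta$, then $P$ is squarefree modulo $\ell$. The Tate module is then free of rank one over the \'etale algebra $\Z_\ell[X]/(P)$. The pairing on it is unique up to isomorphism, since the norm is onto on units. Hence $m_\ell=1$, and also $\ell\nmid d$.

For $\ell\mid\Delta$ we use the map $\varphi:\GSp_6\to\A^3\times\mathbb{G}_m$ that records the characteristic polynomial and the multiplier. In characteristic zero, after we adjoin a square root of the multiplier, $\varphi$ is the product of the Steinberg map of $\Sp_6$ and the identity of $\mathbb G_m$. It is flat, and each geometric fiber is a homogeneous bundle whose fiber is the unipotent variety of a reductive group \cite{St}. These varieties have rational singularities \cite{He}. So Theorem \ref{t:cited}(c) applies. It shows that the set of our elements $\gamma$ has volume $O(1)$ for the fiber measure of $\varphi$, uniformly in $\ell$, $q$ and $P$.

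Give $S(\Q_\ell)$ the measure $|\bigwedge_i dx_i/x_i|_\ell$, where $x_1,x_2,x_3$ is a basis of the characters of $S$. The centralizer of $\gamma$ in $\Sp_6$ is $S$. The Jacobian in Weyl's integration formula is $\prod_\alpha(1-\alpha(\gamma))=\pm\Delta/q^6$, the product being over the roots. The Jacobian at $\gamma$ of the characteristic polynomial map $S\gamma\to\A^3$ is $\pm\Delta^{1/2}$. Consequently, a conjugacy class with automorphism group $U$ has volume
\[
|\Delta|_\ell^{1/2}\,\vol(\Sp_6(\Z_\ell))/\vol(U).
\]
Since $\vol(\Sp_6(\Z_\ell))\ge1/2$, summing over classes gives $m_\ell\ll\vol(S_\ell^0)\,|\Delta|_\ell^{-1/2}$.

With the analogous measures, the unit groups of $\OK_L\otimes\Z_\ell$ and $\OK_{L^+}\otimes\Z_\ell$ have volumes $|d_L|_\ell^{1/2}$ and $|d_{L^+}|_\ell^{1/2}$, up to factors bounded above and below by absolute constants. The norm map between them has kernel $S_\ell^0$ and cokernel of order at most $8$. So $\vol(S_\ell^0)\ll|d|_\ell^{1/2}$, and
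\[
m_\ell\le C\,|d/\Delta|_\ell^{1/2}
\]
with $C$ absolute.

The product of the constants $C$ over $\ell\mid\Delta$ is $O_\varepsilon(q^\varepsilon)$. The power of $2$ in $d$ is bounded, since $L$ has degree six. By (\ref{e:odd}) we get $\prod m_\ell\ll_\varepsilon q^{1+\varepsilon}/\sqrt d$, and the proposition follows from (\ref{e:mass}).
\end{proof}

Say that a prime $r$ \emph{splits} $P$ if $P$ has six distinct roots in $\F_r$. The Weyl group of $\Sp_6$ has order $48$. So among the elements of $\GSp_6(\F_r)$ with any given multiplier, the proportion with six distinct eigenvalues in $\F_r$ is $1/48+O(1/r)$. By Lemma \ref{l:small} with $k=0$, these conditions are asymptotically independent for different $r$. Since $\R$ is infinite, we obtain the following.

\begin{lemma}\label{l:split}
Given $M\geq1$ and $\varepsilon>0$, there is a finite set $\R_0\subset\R$ such that, for $q$ large enough, all but $\varepsilon q^2$ of the pairs $(c,a)\in\F_q^2$ have $P_{c,a}$ split by at least $M$ primes of $\R_0$. In particular, $P_{c,a}$ is squarefree for all but $o(q^2)$ pairs. \qed
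\end{lemma}

We will often use the fact that a positive integer less than $q^4$, such as $h_{c,a}$, has at most $4/\eta$ large prime factors.

\begin{prop}\label{p:large}
\begin{enumerate}
\item[(i)] Uniformly in the large prime $\ell$, we have $\ell\mid h_{c,a}$ for only $o(q^2)$ pairs $(c,a)\in\F_q^2$.
\item[(ii)] There are only $o(q^2)$ pairs for which $J_{c,a}(\F_q)$ has $\ell$-rank at least two for some large prime $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l:split} and Proposition \ref{p:isogeny}, it is enough to show in each case that there are $O(q^{1-\eta})$ possible polynomials $P$. Write
\[
P(X)=X^3R(X+q/X),\qquad R(X)=\prod_i(X-\beta_i)=X^3-b_1X^2+b_2X-b_3 .
\]
The integer $b_i$ is $O(q^{i/2})$ and is divisible by $2^{\lceil if/3\rceil}$. So it lies among $O(q^{i/6})$ consecutive multiples of this power of $2$. In particular there are $O(q^{1/2})$ choices of $(b_1,b_2)$. Given these and a large prime $\ell$, the condition that $\ell$ divide $P(1)=R(q+1)$ fixes $b_3$ modulo $\ell$. This leaves $O(q^{1/2-\eta})$ choices of $b_3$, which proves (i).

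In case (ii), $(X-1)^2$ divides $P$ modulo $\ell$. Since
\[
P'(1)=3R(q+1)+(1-q)R'(q+1),
\]
the prime $\ell$ divides $(q-1)R'(q+1)$. For large $q$ this is a positive integer less than $q^4$, and it does not involve $b_3$. So $(b_1,b_2)$ leaves $O(1)$ choices of $\ell$, and we conclude as before.
\end{proof}

Part (i) concerns the whole plane. It still allows each line $c=\text{constant}$ to have its own large prime dividing most of the $h_{c,a}$. Our $2^k$ curves will lie on a single line, so we must exclude this.

\begin{thm}\label{t:lines}
Let $\delta>0$. For $q$ large enough, fewer than $\delta q$ elements $c\in\F_q$ admit a large prime $\ell$ with $\alpha_\ell(c)\ge\delta$.
\end{thm}

\begin{proof}
Suppose that, for arbitrarily large $q$, there is a set $E$ of at least $\delta q$ such elements. Choose one such prime $\ell(c)$ for each $c\in E$. By Proposition \ref{p:large}(i), the fibers of $c\mapsto\ell(c)$ have size $o(q)$, uniformly. Hence
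\begin{equation}\label{e:pairs}
\#\{(c,c')\in E^2:\ \ell(c)=\ell(c')\}=o(q^2).
\end{equation}

Let $\B$ be the set of $(c,a)\in E\times\F_q$ with $\ell(c)\mid h_{c,a}$. Then $\#\B\ge\delta^2q^2$. Divide $\B$ into nonempty cells $\B_{P,\ell}$ according to the values of $P_{c,a}$ and $\ell(c)$. Since $\ell\mid P(1)$, each $P$ belongs to at most $4/\eta$ cells. By (\ref{e:X}) there is a $\delta_1>0$, depending only on $\delta$, such that the cells with $\#\B_{P,\ell}<\delta_1\#\X_P$ contain at most $\delta^2q^2/4$ pairs in all. Discard these cells.

Let $M=\lceil112/\delta_1\rceil$, and take $\R_0$ from Lemma \ref{l:split} with $\varepsilon=\delta^2/4$. Discard also the cells for which fewer than $M$ primes of $\R_0$ split $P$. At least $\delta^2q^2/2$ pairs remain.

Fix a remaining cell, and $M$ primes $r\in\R_0$ that split $P$. For each such $r$ and each $J\in\X_P$, the group $J[r]$ has exactly eight maximal isotropic subgroups stable under Frobenius. Dividing each $J_{c,a}$ by one of them defines a map
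\[
\tau_r:\B_{P,\ell}\longrightarrow\X_P .
\]
We recover $J_{c,a}$ from its image by dividing by one of the eight corresponding subgroups of the image. So $\tau_r$ is at most $56$ to $1$, and its image has at least $\delta_1\#\X_P/56$ elements.

The sizes of these $M$ images add up to at least $2\#\X_P$. By inclusion and exclusion, two of them, say those of $\tau_r$ and $\tau_{r'}$, have at least
\[
\#\X_P/M^2\ \ge\ \#\B_{P,\ell}/(7M^2)
\]
elements in common. If $\tau_r(c,a)=\tau_{r'}(c',a')$, then $J_{c',a'}$ is an $rr'$-neighbor of $J_{c,a}$, and $\ell(c')=\ell(c)$.

Now sum over the remaining cells, and take the pair $r,r'\in\R_0$ that contributes most. We find $\gg_\delta q^2$ pairs $(c,a)\in\B$ such that $J_{c,a}$ has an $rr'$-neighbor $J_{c',a'}$ with $c'\in E$ and $\ell(c')=\ell(c)$. On the other hand, $\R_0$ does not depend on $q$. So Lemma \ref{l:transverse} and (\ref{e:pairs}) show that the number of such pairs is $O(q)+\kappa\cdot o(q^2)$. This is a contradiction.
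\end{proof}

\begin{cor}\label{c:gcd}
We have $\displaystyle\frac1q\sum_{c\in\F_q}\ \sum_{\ell\ {\rm large}}\alpha_\ell(c)^2=o(1)$.
\end{cor}

\begin{proof}
For each $c$, the sum of $\alpha_\ell(c)$ over the large primes is at most $4/\eta$. By Theorem \ref{t:lines}, for any $\delta>0$ the left side is eventually at most $8\delta/\eta$.
\end{proof}

\section{Proofs of Main Results}

Let $(c,a_0,\dots,a_k)\in\F_q^{k+2}$, with $a_1,\dots,a_k$ linearly independent over $\F_2$. Define
\begin{align*}
K_0&=\F_q(t,w_1,\dots,w_k), & w_i^2+w_i&=a_it,\\
K&=K_0(z), & z^2+z&=t^7+ct^3+a_0t .
\end{align*}
Fiber products of this kind were used by van der Geer and van der Vlugt \cite{GV}, and the decomposition below is a case of the idempotent relations of Kani and Rosen \cite{KR}. Let $\Cl^0(K)$ be the group of divisor classes of degree zero.

\begin{lemma}\label{l:field}
The field $K_0$ is rational over $\F_q$. The field $K$ has constant field $\F_q$ and genus $3\cdot2^k$. Exactly one prime $W$ of $K$ is ramified over $K_0$, and it has degree one. Moreover,
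\[
\Cl^0(K)\cong\bigoplus_{v\in\F_2^k}J_{c,a(v)}(\F_q).
\]
\end{lemma}

\begin{proof}
The extension $K/\F_q(t)$ is elementary abelian of degree $2^{k+1}$. Its quadratic subextensions inside $K_0$ have equations $w^2+w=bt$ with $b\ne0$, and so have genus zero. The others are the function fields of the curves $C_{c,a(v)}$. All of them are ramified at $t=\infty$ and nowhere else. So $K/\F_q(t)$ is totally ramified at $t=\infty$ and unramified elsewhere. This proves the statements about $W$ and the constant field.

The numerators of the zeta functions of $K_0$ and $K$ are the products of those of their quadratic subextensions. This gives both genera, and shows that $\#\Cl^0(K)=\prod_vh_{c,a(v)}$ is odd. Therefore $\Cl^0(K)$ is the direct sum of its eigenspaces under the Galois group of $K/\F_q(t)$. The norm and conorm maps identify the eigenspace of a character with the divisor class group of the field cut out by that character.
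\end{proof}

\begin{prop}\label{p:cyclic}
Let $A$ and $k$ be as in Theorem \ref{t:main}. For $q$ large enough, the parameters can be chosen so that $\Cl^0(K)\cong A\times Z$ with $Z$ cyclic.
\end{prop}

\begin{proof}
We divide the primes into ranges, as in the sieves of Hooley \cite{Ho} and Ekedahl \cite{Ek}. Write $A=\bigoplus_v\Z/d_v\Z$, with $v$ running over $\F_2^k$, and put $n=\#A$. Choose $(c,a_0,\dots,a_k)$ uniformly from $\F_q^{k+2}$, and let $G=\bigoplus_vJ_{c,a(v)}(\F_q)$. Let $y>n+5$ be a constant. Consider two conditions on the Frobenius elements $\gamma_v$.
\begin{enumerate}
\item[(1)] For each $v$, the cokernel of $\gamma_v-1$ modulo $n^2$ is $\Z/d_v\Z$.
\item[(2)] For each odd prime $\ell\le y$ with $\ell\nmid n$, the kernels of the $\gamma_v-1$ modulo $\ell$ have total dimension at most one.
\end{enumerate}
The $\ell$-part of $J_{c,a(v)}(\F_q)$ is the cokernel of $\gamma_v-1$ on the Tate module. So (1) implies that the part of $G$ at the primes dividing $n$ is $A$. Condition (2) says that $G$ is cyclic at the other primes up to $y$.

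For an integer $b$, let $\gamma(b)$ be block diagonal, with blocks the companion matrix of $X^2-(q+1-b)X+q$ and two copies of that of $X^2-qX+q$. This is a symplectic similitude with multiplier $q$, and $\gamma(b)-1$ has cokernel $\Z/b\Z$. Thus the matrices $\gamma(d_v)$ satisfy (1), and copies of $\gamma(1)$ satisfy (2).

On a coset of $\Sp_6(\F_\ell)$, the average number of fixed nonzero vectors is $1$, and the average number of fixed independent pairs is at most $\ell$. So the proportion of tuples that fail (2) at $\ell$ is $O_k(\ell^{-2})$. By Lemma \ref{l:small}, conditions (1) and (2) hold with probability at least $\delta_0-o(1)$. Here $\delta_0>0$ depends on $A$ and $k$, but not on $y$ or $q$.

Suppose that $G$ is not cyclic at some prime $\ell>y$. Then either one summand has $\ell$-rank at least two, or $\ell$ divides both $h_{c,a(v)}$ and $h_{c,a(w)}$ for some $v\ne w$. By Lemma \ref{l:medium} and Proposition \ref{p:large}(ii), the first case occurs with probability $O_k(y^{-2})+o(1)$. For the second case, note that $(c,a(v),a(w))$ is uniformly distributed in $\F_q^3$. So it occurs with probability at most
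\[
\frac{4^k}{q}\sum_{c\in\F_q}\sum_{\ell>y}\alpha_\ell(c)^2\,\mathbf 1_{c\notin\Sigma}+\frac{\#\Sigma}q=O_k(1/y)+o(1),
\]
by Lemma \ref{l:medium} and Corollary \ref{c:gcd}. Finally, $a_1,\dots,a_k$ are dependent over $\F_2$ with probability $O_k(1/q)$.

Fix $y$ so large that these probabilities add up to at most $\delta_0/2+o(1)$. For large $q$, some tuple satisfies (1) and (2) and avoids all the exceptions. Lemma \ref{l:field} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $K$ as in Proposition \ref{p:cyclic}, and identify $\Cl^0(K)$ with $A\times Z$. Put $b=\#Z$ and $g=3\cdot2^k$. The field $K$ has $q+O(g\sqrt q)$ primes $Q$ of degree one. For a nontrivial character $\chi$ of $\Cl^0(K)$, the Riemann hypothesis for the corresponding unramified $L$-function gives
\[
\Big|\sum_Q\chi(Q-W)\Big|\le(2g-2)\sqrt q .
\]
So for each $e\mid b$, the class of $Q-W$ lies in $0\times eZ$ for $q/(e\,\#A)+O(g\sqrt q)$ of these primes. By M\"obius inversion, the number of $Q$ for which it generates $0\times Z$ is
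\[
\frac q{\#A}\cdot\frac{\phi(b)}b+O\big(2^{\omega(b)}g\sqrt q\big),
\]
where $\omega(b)$ is the number of primes dividing $b$. Since $b\le(\sqrt q+1)^{2g}$, both $2^{\omega(b)}$ and $b/\phi(b)$ are $q^{o(1)}$. Hence for large $q$ there is such a prime $Q\ne W$.

The prime $Q$ has degree one and is unramified over $K_0$, so its conjugate $Q'$ over $K_0$ is different from $Q$. Choose a generator $T$ of $K_0$ with its pole below $Q$ and its zero below $W$. Then $K/\F_q(T)$ is real quadratic and is ramified only at $T$. Its infinite primes $Q$ and $Q'$ have degree one, so
\[
\Cl(\OK_K)=\Cl^0(K)/\langle Q-Q'\rangle .
\]
The divisor of $T$ in $K$ is $2W-Q-Q'$. Thus $Q-Q'$ is equivalent to $2(Q-W)$. Since $b$ is odd, this class generates $0\times Z$, and $\Cl(\OK_K)\cong A$.
\end{proof}

\section{Corollaries}

\begin{proof}[Proof of Corollary \ref{c:one}]
A group of odd order occurs infinitely often, and in unbounded genus, by Theorem \ref{t:main}. The converse holds in every characteristic, by the argument of Iwasawa used in \cite[\S3]{D}.

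Let $K$ be real quadratic with one ramified prime. Let $E$ be the maximal unramified abelian $2$-extension of $K$ in which the infinite primes split completely. Its Galois group over $K$ is the $2$-part of $\Cl(\OK_K)$ \cite{Ro}. The extension $E/\F_q(T)$ is Galois, its group is a $2$-group, and its nontrivial inertia subgroups are conjugate and of order $2$. If $E\ne K$, they are proper subgroups, and so they all lie in one normal subgroup of index $2$. The fixed field of this subgroup is an unramified quadratic extension of $\F_q(T)$ in which the infinite prime splits. There is no such extension, so $E=K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:degree}]
Choose $k$ with $r\le2^k<2r$, and take $K$, $T$, $Q$, $Q'$ as in the proof of Theorem \ref{t:main}. If the poles of a function $T'\in K$ are exactly $Q$ and $Q'$, then $\OK_K$ is also the integral closure of $\F_q[T']$ in $K$. So it is enough to find a separating function of degree $m$ with these poles.

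For $m=2$ take $T'=T$, and for even $m>2$ take $T'=T^{m/2}+T$. If $m>12r$ is odd, then $m>2g$. The Riemann--Roch theorem gives a function with polar divisor $(m-1)Q+Q'$, and it is separating because its degree is odd.
\end{proof}

\section{Appendix}

When only finitely many odd primes are to be avoided, the constant field can be kept fixed. The following statement contains \cite[Theorem 1.1]{D}. It comes from the supersingularity of Fermat curves, which goes back to Tate and Shafarevich \cite{TS}.

\begin{prop}
Let $q$ be any prime power, let $m\ge2$, and let $N$ be odd. There are infinitely many separable geometric extensions of $\F_q(T)$ of degree $m$ whose divisor class number is prime to $N$.
\end{prop}

\begin{proof}
Let $s>\max(m,N)$ be a power of $2$, and put $n=q^s+1$. Modulo any odd prime factor of $n$, the order of $q$ is $2s$. So every such factor exceeds $2s$. Since $n>2$ and $4\nmid n$, there is at least one such factor $d$. Define
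\[
K=\F_q(T,y),\qquad T^d=y^{m-1}(1-y).
\]
Over $\F_q(y)$ this field has degree $d$. It is totally and tamely ramified at $0,1,\infty$ and unramified elsewhere. So it has constant field $\F_q$ and genus $(d-1)/2\ge s$. Over $\F_q(T)$ it is separable of degree $m$.

The substitution $y=u^n$, $T=(u^{m-1}v)^{n/d}$ embeds $K$ in the function field of the Hermitian curve $u^n+v^n=1$. The Frobenius of $\F_{q^{2s}}$ acts as $-q^s$ on the Jacobian of that curve, and hence also on the Jacobian of $K$. So $\Cl^0(K)$ is killed by $n$, which is prime to $N$. Letting $s$ grow gives infinitely many fields.
\end{proof}

\end{document}
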